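\documentclass[11pt]{article}

\usepackage[a4paper, top=2.5cm, bottom=2.5cm, left=2.2cm, right=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{algorithm}{Algorithm}
\newtheorem{remark}{Remark}

\newcommand{\feas}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Optimal Combinatorial Pen Testing\\ (or Harmonic Consumer Surplus from Ascending Prices)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In pen testing, the ink in a pen can be measured only by using it up, and the goal is to select a feasible set of pens with as much ink left as possible. The benchmark is an omniscient algorithm that sees the ink levels for free.

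We show that under every feasibility constraint on $n$ pens, an algorithm can retain a $1/H_n$ fraction of this benchmark in expectation, where $H_n$ is the $n$th harmonic number. The factor is exactly optimal. The algorithm uses no prior, and the guarantee holds for every vector of ink levels. The best bound available from earlier work was $O(\log^2 n/\log\log n)$, for independent ink levels with known distributions. For downward-closed constraints, our algorithm is a deferred-acceptance auction whose consumer surplus is an $H_n$-approximation to the optimal surplus.

We also find the exact worst-case ratios for online pen testing on matroids with known independent distributions: $1+H_{n-1}$ in adversarial order, and $H_n$ in random or chosen order. This proves a conjecture of Ganesh and Hartline.
\end{abstract}

\section{Introduction}

Pen testing, introduced by \citet{QV23}, models selection among resources that are depleted by inspection. There are $n$ pens with unknown amounts of ink. Writing with a pen reveals whether it still works, but the ink written is lost. In the combinatorial version of \citet{GH25}, we must select a feasible set of pens and we earn the ink remaining in them. The \emph{omniscient benchmark} is the largest total initial ink of a feasible set, and an algorithm's \emph{omniscient approximation} is the ratio of this benchmark to its earnings, both in expectation. We determine the best possible worst-case omniscient approximation for general constraints, and for matroids in online environments.

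\citet{GH25} connect the problem to the deferred-acceptance (or clock) auctions of \citet{MS20}. Ink levels play the role of values, ink written plays the role of price, and residual ink is consumer surplus. For independent ink levels with known distributions, their main theorem gives an omniscient approximation of $\gamma(n)\,\zeta(n)$. Here $\gamma(n)$ is the factor lost by using a deferred-acceptance auction in place of a sealed-bid one, and $\zeta(n)$ is the ratio of the optimal surplus to the optimal sealed-bid consumer surplus.

Both factors are now understood. Following logarithmic bounds of \citet{HR08} and \citet{FTTZ16}, \citet{GH25} proved $\zeta(n)\le(1+o(1))\ln n$. \citet{Ezra26} obtained the exact worst case $H_n=\sum_{j=1}^n 1/j$ through a prior-free reduction to surplus maximization, which applies well beyond single-parameter environments. For matroids, ascending prices maximize surplus \citep{BdVSV11}, so $\gamma(n)=1$. For general downward-closed constraints, \citet{AAA26} improved the bounds of \citet{CGS22} and \citet{FGGS22}, and showed that the optimal surplus approximation of a deferred-acceptance auction is $\Theta(\log n/\log\log n)$, even for IID values. Thus the product gives $O(\log^2 n/\log\log n)$ for general constraints, and neither of its worst-case factors can be improved.

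Our main result is that the two losses do not compound. The factor $\gamma(n)$ can be removed entirely, and so can the assumptions of independence and of known distributions.

\begin{theorem}\label{thm:main}
For every feasibility constraint $\feas$ on $n$ pens, there is a randomized pen testing algorithm, given only $\feas$, whose expected residual ink on every vector $v$ of ink levels is at least
\[
\frac{1}{H_n}\,\max_{S\in\feas}\sum_{i\in S}v_i .
\]
The factor $H_n$ cannot be improved, even for selecting one pen with IID ink levels from a known distribution.
\end{theorem}

The algorithm writes with several pens at once until one runs dry, as a continuous clock auction would. With finitely many pass/fail tests, the same guarantee holds up to an arbitrarily small additive error (Lemma~\ref{lem:schedule}). The lower bound is the exponential example of \citet{HR08} and \citet{QV23}.

Our algorithm eliminates pens one at a time, stops at a random stage, and then runs a lottery over feasible sets of survivors. For identical goods, this outline goes back to \citet{HR08}. For a general constraint, the difficulty is to decide how fast to write with each pen and which lotteries to run. We choose each lottery to maximize the product of the surviving pens' cumulative selection probabilities. This is the proportional fairness objective of \citet{Nash50} and \citet{Kelly97}, which is also used in online fair division \citep[e.g.,][]{BGH22}. We then write with each pen at a speed inversely proportional to its cumulative selection probability. The key step (Lemma~\ref{lem:fair}) is that when one of $\ell+1$ pens is eliminated, a single new lottery of weight $1/(\ell+1)$ restores proportional fairness for the rest. These weights sum to the harmonic number.

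In online environments, each pen must be accepted or rejected before the next is tested. The order may be set by an adversary (the oblivious version), be uniformly random, or be chosen by the algorithm (the sequential version). \citet{QV23} proved $O(\log n)$ bounds for selecting one pen. For matroids, \citet{GH25} obtain $\gamma(n)=2$ in the oblivious version from \citet{KW12}, and $\gamma(n)=\frac{e}{e-1}$ in the sequential version from \citet{Yan11}. They conjecture that $(1+o(1))\ln n$ is achievable in both. We prove the conjecture with exact constants.

\begin{theorem}\label{thm:online}
Consider online pen testing with a matroid constraint and $n$ independent ink levels from known distributions with finite means. The optimal worst-case omniscient approximation is
\begin{enumerate}
\item $1+H_{n-1}$ in the oblivious version, and
\item $H_n$ in the random-order and sequential versions.
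\end{enumerate}
Both bounds are tight already for selecting one pen.
\end{theorem}

Table~\ref{tab:summary} compares our bounds with earlier ones.

\begin{table}[ht]
\centering
\small
\begin{tabular}{l c c}
\hline
Environment & Earlier bound & This paper \\
\hline
Arbitrary constraint & $O(\log^2 n/\log\log n)$\textsuperscript{$*\dagger$} & $H_n$ \\
Knapsack & $2H_n$\textsuperscript{$*$} & $H_n$ \\
Matroid & $H_n$\textsuperscript{$*$} & $H_n$ \\
Select $k=\Theta(n)$ & $(2.27+o(1))(0.577+\ln\frac nk)$ & $1+H_n-H_k$ \\
Fractional covering number $\rho$ & --- & $1+\ln\rho$ \\
\hline
Select 1 or matroid, online oblivious & $2H_n$\textsuperscript{$*$} & $1+H_{n-1}$ \\
Select 1 or matroid, online sequential & $\frac{e}{e-1}H_n$\textsuperscript{$*$} & $H_n$ \\
Select 1, online IID & $H_n+1$ & $H_n$ \\
\hline
\end{tabular}
\caption{Omniscient approximations. The earlier bounds are those of \citet{GH25}, updated with \textsuperscript{$*$}\citet{Ezra26} and \textsuperscript{$\dagger$}\citet{AAA26}. Sharper prophet inequalities for one item reduce the constant $\frac{e}{e-1}$, but cannot reduce it to $1$. Each bound in the last column is tight in the worst case over its row, and those above the line need no prior.}
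\label{tab:summary}
\end{table}

\textbf{Paper Organization.}
Section~\ref{sec:model} gives the model and recalls the lower bound. Section~\ref{sec:offline} reduces pen testing to a deterministic problem about lotteries, solves that problem to prove Theorem~\ref{thm:main}, and refines the bound for particular constraints. Section~\ref{sec:auctions} restates these results for auctions. Section~\ref{sec:online} proves Theorem~\ref{thm:online} and does not depend on the two sections before it.

\section{Pen Testing and the Omniscient Benchmark}\label{sec:model}

In this section, we fix the model and notation. For a vector $z$ and a set $S$, we write $z(S)=\sum_{i\in S}z_i$, and $\one_S$ is the indicator vector of $S$. We abbreviate $S\cup\{i\}$ and $S\setminus\{i\}$ by $S+i$ and $S-i$, and set $H_0=0$.

\begin{definition}[\citealp{QV23,GH25}; Pen Testing]
An instance has pens $N=\{1,\dots,n\}$, a known nonempty family $\feas$ of feasible subsets of $N$, and hidden ink levels $v\in\R_{\ge0}^N$. The residual ink $u_i$ of pen $i$ starts at $v_i$. A \emph{test} of pen $i$ with length $\theta\in[0,\infty]$ replaces $u_i$ by $(u_i-\theta)^+$, and \emph{succeeds} if ink remains.\footnote{This is the convention of \citet{QV23}. In \citet{GH25}, a test also succeeds when $u_i=\theta$. Our offline proofs hold under either convention. Under the latter, lengthening each online test slightly gives our online guarantees up to an arbitrarily small error.} After an adaptive sequence of tests, the algorithm selects $S\in\feas$ and earns $u(S)$.
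\end{definition}

A \emph{simultaneous test} with a nonzero speed vector $d\in\R^N_{\ge0}$ writes with each pen $i$ at speed $d_i$, until some pen with $d_i>0$ is empty. This is the limit of many short tests, in the same way that the English auction is the limit of auctions with small price increments. Our offline analysis treats both the limit and its finite implementation.

As \citet{GH25} observe, we may assume that $\feas$ is downward-closed, because padding the selected set to a feasible superset never loses ink. We also delete pens that lie in no feasible set, so every singleton is feasible. Let
\[
K=\operatorname{conv}\{\one_S:S\in\feas\},\qquad f(z)=\max_{S\in\feas}z(S)=\max_{x\in K}\,x\cdot z\quad\text{for } z\in\R_{\ge0}^N .
\]
The omniscient benchmark is $f(v)$. The function $f$ is monotone, subadditive and positively homogeneous. Each $x\in K$ is the vector of selection probabilities of some distribution over $\feas$, so we call $x$ a \emph{lottery}.

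The following lower bound is standard \citep[see][]{HR08,QV23}.

\begin{lemma}\label{lem:lower}
Suppose that any $k$ of the $n$ pens may be selected, and that ink levels are IID exponential with mean $1$. Every algorithm has omniscient approximation at least $1+H_n-H_k$. For $k=1$, this is $H_n$.
\end{lemma}

\begin{proof}
By memorylessness, given any history, each pen that has not run dry has expected residual ink $1$. So the algorithm earns at most $k$ in expectation. The gap between the $\ell$th and $(\ell+1)$st largest ink levels has mean $1/\ell$, where the $(n+1)$st is taken to be $0$. This gap contributes to $\min\{k,\ell\}$ of the top $k$ levels. Hence $\E f(v)=\sum_{\ell=1}^n\min\{k,\ell\}/\ell=k(1+H_n-H_k)$.
\end{proof}

\section{Residual Ink versus Initial Ink}\label{sec:offline}

The proof of Theorem~\ref{thm:main} has two steps. In Section~\ref{sec:schedules}, we show that a \emph{schedule} of lotteries with total weight $B$ yields a $B$-approximation. The definition of a schedule does not involve ink levels. In Section~\ref{sec:general}, we construct a schedule of total weight $H_n$ for any constraint. Section~\ref{sec:refined} gives cheaper schedules for particular constraints.

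\subsection{From Schedules to Algorithms}\label{sec:schedules}

The algorithm runs in stages $\ell=n,n-1,\dots,1$. In stage $\ell$, there is a set $A_\ell$ of $\ell$ \emph{live} pens. Initially $A_n=N$, and each stage removes one pen.

\begin{definition}[Schedule]\label{def:schedule}
A schedule is a deterministic rule that, given $A_n,\dots,A_\ell$, specifies a weight $w_\ell\ge0$, a lottery $x^\ell\in K$, and a nonzero speed vector $d^\ell\in\R^N_{\ge0}$ supported on $A_\ell$. Its \emph{cumulative allocation} in stage $\ell$ is
\[
y^\ell=\sum_{j=\ell}^n w_j\,x^j .
\]
The schedule \emph{has budget $B$} if, for every order of removal, $\sum_{\ell=1}^n w_\ell\le B$ and
\begin{equation}\label{eq:cover}
y^\ell\cdot d^\ell\ \ge\ f(d^\ell)\qquad\text{for all }\ell .
\end{equation}
\end{definition}

Condition~\eqref{eq:cover} has a simple meaning. The ink that would be written in stage $\ell$ is still in the pens at the start of that stage and of all earlier ones. So every lottery up to that point collects a share of it. The condition asks that these weighted shares add up to at least what the omniscient algorithm could collect from the same ink.

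\begin{algorithm}\label{alg:main}
Given a schedule with budget $B$, draw $\xi$ uniformly from $[0,B)$. For $\ell=n,n-1,\dots,1$:
\begin{enumerate}
\item If $\xi<w_n+\dots+w_\ell$, draw $S\in\feas$ according to the lottery $x^\ell$, select $S\cap A_\ell$, and stop.
\item Otherwise, run a simultaneous test with speeds $d^\ell$. Remove the pen that ran dry to obtain $A_{\ell-1}$. If there are several, remove only the one with the smallest index.
\end{enumerate}
If the loop finishes without stopping, select the empty set.
\end{algorithm}

\begin{lemma}\label{lem:schedule}
For every $v\in\R^N_{\ge0}$, the expected residual ink of Algorithm~\ref{alg:main} is at least $f(v)/B$. For every $\epsilon>0$, it can be implemented with finitely many ordinary tests so that the expected residual ink is at least $(f(v)-\epsilon)/B$.
\end{lemma}

\begin{proof}
Consider the \emph{full run}, in which step 1 is always skipped. It is determined by $v$, and the actual run is a prefix of it. Let $t_\ell\ge0$ be the duration of its test in stage $\ell$. Every pen is empty at the end of the full run. So the vector of residual ink at the start of stage $j$ is
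\[
u^j=\sum_{\ell\le j}t_\ell\,d^\ell ,
\]
which is supported on $A_j$. In particular, $v=u^n$. The actual run stops in stage $j$ with probability $w_j/B$, and then earns $x^j\cdot u^j$ in expectation. Exchanging the order of summation, its expected earnings are
\begin{equation}\label{eq:earn}
\frac1B\sum_{j=1}^n w_j\,x^j\cdot u^j
=\frac1B\sum_{\ell=1}^n t_\ell\;y^\ell\cdot d^\ell
\ \ge\ \frac1B\sum_{\ell=1}^n t_\ell\,f(d^\ell)
\ \ge\ \frac{f(v)}{B}.
\end{equation}
The first inequality is \eqref{eq:cover}. The second follows from subadditivity and homogeneity of $f$.

For the finite implementation, rescale the speeds so that $f(d^\ell)=1$, which preserves \eqref{eq:cover}. Let $\eta=\epsilon/n$. Carry out step 2 in rounds. Each round tests the pens with $d^\ell_i>0$ one after another, with lengths $\eta d_i^\ell$. The stage ends at the first failed test, and that pen is removed.

Let $t_\ell$ now be $\eta$ times the number of completed rounds in stage $\ell$ of the full run. The vector of ink used in that stage lies between $t_\ell d^\ell$ and $(t_\ell+\eta)d^\ell$ in every coordinate. The lower bound gives $u^j\ge\sum_{\ell\le j}t_\ell d^\ell$, so as in \eqref{eq:earn} the expected earnings are at least $\frac1B\sum_\ell t_\ell$. The upper bound gives $f(v)\le\sum_\ell(t_\ell+\eta)=\sum_\ell t_\ell+\epsilon$.
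\end{proof}

\subsection{General Environments}\label{sec:general}

We now construct a schedule with budget $H_n$ for an arbitrary constraint.

\begin{definition}[Proportionally Fair Schedule]\label{def:fair}
Let $w_n=1$, let $w_\ell=\frac1{\ell+1}$ for $1\le\ell<n$, and put $y^{n+1}=0$. In stage $\ell$, choose
\[
x^\ell\in\operatorname*{argmax}_{x\in K}\ \sum_{i\in A_\ell}\ln\bigl(y^{\ell+1}_i+w_\ell\,x_i\bigr),
\]
breaking ties by any fixed rule. With $y^\ell=y^{\ell+1}+w_\ell x^\ell$, set $d^\ell_i=1/y^\ell_i$ for $i\in A_\ell$, and $d^\ell_i=0$ otherwise.
\end{definition}

The set $K$ is compact and contains $\frac1n\one_N$. Therefore the maximizers exist, and $y^n$ is positive in every coordinate, as is every later $y^\ell$. The gradient of the objective at $x^\ell$ is $w_\ell d^\ell$. Since $K$ is convex, first-order optimality says that $x^\ell$ maximizes $x\cdot d^\ell$ over $K$. That is,
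\begin{equation}\label{eq:foc}
x^\ell\cdot d^\ell=f(d^\ell).
\end{equation}

\begin{lemma}\label{lem:fair}
For every order of removal and every stage $\ell$, the proportionally fair schedule satisfies $f(d^\ell)\le\ell$.
\end{lemma}

\begin{proof}
We use downward induction on $\ell$. In the first stage $x^n=y^n$, so \eqref{eq:foc} gives $f(d^n)=n$.

Let $\ell<n$, and suppose that $f(d^{\ell+1})\le\ell+1$. For $i\in A_\ell$, let $g_i=y^\ell_i/y_i^{\ell+1}$ be the factor by which its cumulative allocation grows. Since $A_\ell\subseteq A_{\ell+1}$ and $x^\ell\in K$,
\[
\sum_{i\in A_\ell}g_i
=\ell+\frac1{\ell+1}\sum_{i\in A_\ell}\frac{x_i^\ell}{y_i^{\ell+1}}
\ \le\ \ell+\frac{f(d^{\ell+1})}{\ell+1}
\ \le\ \ell+1 .
\]
By the Cauchy--Schwarz inequality, $\sum_{i\in A_\ell}1/g_i\ge \ell^2/(\ell+1)$. Substituting $x^\ell=(\ell+1)(y^\ell-y^{\ell+1})$ into \eqref{eq:foc},
\[
f(d^\ell)=(\ell+1)\sum_{i\in A_\ell}\Bigl(1-\frac1{g_i}\Bigr)
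\ \le\ (\ell+1)\,\ell-\ell^2=\ell . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By the choice of speeds, $y^\ell\cdot d^\ell=|A_\ell|=\ell$. Thus Lemma~\ref{lem:fair} is exactly condition \eqref{eq:cover}. The weights sum to $1+\sum_{\ell=1}^{n-1}\frac1{\ell+1}=H_n$, so Lemma~\ref{lem:schedule} gives the guarantee. Tightness is the case $k=1$ of Lemma~\ref{lem:lower}.
\end{proof}

\begin{remark}
For an example that is not a matroid, let the maximal feasible sets be $\{1\}$ and $\{2,3\}$. The first lottery is $x^3=(\frac13,\frac23,\frac23)$, so pen 1 writes twice as fast as each of the others. If pen 2 runs dry first, the next lottery selects pen 1 with certainty. It has weight $\frac13$, so both live pens then have cumulative allocation $\frac23$, and they continue at equal speeds.
\end{remark}

\subsection{Identical Goods and Covering Numbers}\label{sec:refined}

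The factor $H_n$ improves when the pens can be covered by few feasible sets. For nonempty $A\subseteq N$, let $\rho(A)=\min\{\lambda\ge0:\one_A\in\lambda K\}$ be the \emph{fractional covering number} of $A$, and let $\rho=\rho(N)$. If there are $m$ maximal feasible sets, then $\rho\le\min\{n,m\}$.

\begin{theorem}\label{thm:refined}
The factor $H_n$ in the guarantee of Theorem~\ref{thm:main} can be replaced by
\begin{enumerate}
\item $1+H_n-H_k$, when the feasible sets are those of size at most $k$, and
\item $1+\ln\rho$, for any constraint with fractional covering number $\rho$.
\end{enumerate}
The first bound is tight for all $1\le k\le n$. The second is tight as a function of $\rho$, for every rational $\rho\ge1$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:schedule}, it suffices to give a schedule in each case. Both have $w_n=1$.

For the first part, take $d^\ell=\one_{A_\ell}$ and $x^\ell=\min\{1,k/\ell\}\,\one_{A_\ell}$. Let $w_\ell=\frac1{\ell+1}$ for $k\le\ell<n$, and $w_\ell=0$ for $\ell<k$. Since $\frac{k}{\ell+1}+\frac1{\ell+1}\cdot\frac k\ell=\frac k\ell$, induction gives $y_i^\ell=\min\{1,k/\ell\}$ for $i\in A_\ell$. Hence $y^\ell\cdot d^\ell=\min\{k,\ell\}=f(d^\ell)$. The weights sum to $1+H_n-H_k$, which matches Lemma~\ref{lem:lower}.

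For the second part, write $\rho_\ell=\rho(A_\ell)$, so that $1=\rho_1\le\dots\le\rho_n=\rho$. By linear programming duality, there is $d^\ell\ge0$ supported on $A_\ell$ with $f(d^\ell)=1$ and $d^\ell(A_\ell)=\rho_\ell$. Take $x^\ell=\one_{A_\ell}/\rho_\ell$, and let $w_\ell=1-\rho_\ell/\rho_{\ell+1}$ for $\ell<n$. Induction gives $y^\ell_i=1/\rho_\ell$ for $i\in A_\ell$, so $y^\ell\cdot d^\ell=1=f(d^\ell)$. Using $1-s\le\ln(1/s)$,
\[
\sum_{\ell=1}^n w_\ell\ \le\ 1+\sum_{\ell=1}^{n-1}\ln\frac{\rho_{\ell+1}}{\rho_\ell}=1+\ln\rho .
\]
Finally, selecting $k$ of $n$ pens has fractional covering number $n/k$. With $n/k=\rho$ fixed and $k\to\infty$, the bound of Lemma~\ref{lem:lower} tends to $1+\ln\rho$.
\end{proof}

\section{Corollaries for Deferred-Acceptance Auctions}\label{sec:auctions}

A deferred-acceptance auction \citep{MS20} offers each bidder a personal price that never decreases. A bidder who declines a price leaves for good and pays nothing. Once the remaining bidders form a feasible set, they are served at their current prices. Leaving when the price reaches one's value is a dominant strategy. The \emph{surplus} is the total value of the winners, and the \emph{consumer surplus} is the surplus less their payments.

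\begin{corollary}\label{cor:auction}
For every downward-closed constraint on $n$ bidders and every $\epsilon>0$, there is a prior-free distribution over deterministic deferred-acceptance auctions whose expected consumer surplus, on every value profile $v$, is at least
\[
\frac{f(v)-\epsilon}{\min\{H_n,\ 1+\ln\rho\}} .
\]
With continuously rising prices, one can take $\epsilon=0$.
\end{corollary}

\begin{proof}
Run Algorithm~\ref{alg:main} with the better of the two schedules, drawing all random numbers in advance. The price of bidder $i$ is the total length of the tests on pen $i$, and her leaving is reported as the pen running dry. When the algorithm selects a set, offer an infinite price to everyone outside it. The bidders who remain form a feasible set by downward closure, and their consumer surplus equals the residual ink.
\end{proof}

Thus the worst-case factor $H_n$, which \citet{Ezra26} showed to be optimal for sealed-bid mechanisms, is also attained by ascending prices in every downward-closed environment. This contrasts with the surplus objective, where the restriction to ascending prices raises the optimal ratio from $1$ to $\Theta(\log n/\log\log n)$ \citep{AAA26}.

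\section{Online Environments}\label{sec:online}

In this section, $\feas$ is the family of independent sets of a matroid, and the ink levels are independent with known distributions and finite means. The algorithm sees which pen has arrived but not the future order. In the oblivious version, we allow the adversary to choose the next pen based on the history so far, though not on the ink in pens yet to arrive.

We assign each arriving pen an opportunity cost, in the manner of \citet{KW12}. The improvement over \citet{GH25} comes from comparing these costs directly with the omniscient benchmark. We set up this comparison in Section~\ref{sec:costs} and apply it in Sections~\ref{sec:oblivious} and~\ref{sec:random}.

\subsection{Opportunity Costs}\label{sec:costs}

For a cost $\lambda\ge0$, define
\begin{equation}\label{eq:h}
h_i(\lambda)=\max_{\theta\in[0,\infty]}\Bigl\{\E(v_i-\theta)^+-\lambda\Pr[v_i>\theta]\Bigr\}\ \ge\ 0 .
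\end{equation}
The maximum is attained because the expression is upper semicontinuous in $\theta$. To \emph{offer pen $i$ at cost $\lambda$} means to test it with a maximizing length $\theta$, and to accept it if the test succeeds. Then $h_i(\lambda)$ is the expected ink earned, net of a charge $\lambda$ upon acceptance.

For a feasible set $C$ of accepted pens and a set $A\subseteq N\setminus C$, let
\[
f_{A\mid C}(z)=\max\{z(S):S\subseteq A,\ C\cup S\in\feas\},\qquad W(A\mid C)=\E f_{A\mid C}(v).
\]
The omniscient benchmark is $W(N\mid\emptyset)$. The left-hand side of the next lemma is the expected consumer surplus of the Vickrey--Clarke--Groves auction on $A$.

\begin{lemma}\label{lem:marginal}
For every vector of costs $\lambda\in\R_{\ge0}^A$,
\[
\sum_{i\in A}\bigl(W(A\mid C)-W(A-i\mid C)\bigr)\ \le\ \sum_{i\in A}h_i(\lambda_i)+f_{A\mid C}(\lambda).
\]
\end{lemma}

\begin{proof}
Let $\tau_i=f_{A-i\mid C}(v)-f_{A-i\mid C+i}(v)\ge0$ if $C+i\in\feas$, and let $\tau_i=\infty$ otherwise. Splitting on whether the optimal set contains $i$ gives
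\[
f_{A\mid C}(v)-f_{A-i\mid C}(v)=(v_i-\tau_i)^+ .
\]
The threshold $\tau_i$ is independent of $v_i$. Conditioning on it and applying \eqref{eq:h},
\[
\E(v_i-\tau_i)^+\le h_i(\lambda_i)+\lambda_i\Pr[v_i>\tau_i].
\]
A pen with $v_i>\tau_i$ belongs to every set attaining $f_{A\mid C}(v)$. So these pens are feasible together with $C$, and their total cost is at most $f_{A\mid C}(\lambda)$. Summing over $i$ proves the lemma.
\end{proof}

The harmonic number enters when we average over subsets of each size.

\begin{lemma}\label{lem:harmonic}
Let $|A|=a\ge1$ and $\lambda\in\R^A_{\ge0}$. Then
\begin{align}
W(A\mid C)&\le\sum_{i\in A}h_i(\lambda_i)+H_a\,f_{A\mid C}(\lambda),\label{eq:harm1}\\
W(A\mid C)&\le\max_{i\in A}\E v_i+\frac{a-1}{a}\sum_{i\in A}h_i(\lambda_i)+(H_a-1)\,f_{A\mid C}(\lambda).\label{eq:harm2}
\end{align}
\end{lemma}

\begin{proof}
Let $W_\ell$ be the average of $W(A'\mid C)$ over all $A'\subseteq A$ of size $\ell$. Apply Lemma~\ref{lem:marginal} to each such $A'$, use $f_{A'\mid C}\le f_{A\mid C}$, average, and divide by $\ell$. This gives
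\[
W_\ell-W_{\ell-1}\ \le\ \frac1a\sum_{i\in A}h_i(\lambda_i)+\frac1\ell\,f_{A\mid C}(\lambda).
\]
Summing over $1\le\ell\le a$ gives \eqref{eq:harm1}. Summing over $2\le\ell\le a$ and using $W_1\le\max_{i\in A}\E v_i$ gives \eqref{eq:harm2}.
\end{proof}

For $i\in A$ with $C+i\in\feas$, let
\[
\Delta_i(A\mid C)=W(A\mid C)-W(A-i\mid C+i)\ \ge\ 0 .
\]
The following properties are due to \citet{KW12}. They are our only use of the matroid structure, and we include a short proof.

\begin{lemma}[\citealp{KW12}]\label{lem:kw}
\leavevmode
\begin{enumerate}
\item If $S\subseteq A$ and $C\cup S\in\feas$, then $\sum_{i\in S}\Delta_i(A\mid C)\le W(A\mid C)$.
\item If $C\subseteq C'$, $i\notin C'$ and $C'+i\in\feas$, then $\Delta_i(N\setminus C\mid C)\le\Delta_i(N\setminus C'\mid C')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $v$, and let $T_s=C\cup\{j\in A:v_j>s\}$. Optimality of the greedy algorithm gives
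\[
f_{A\mid C}(v)=\int_0^\infty\bigl(\rank(T_s)-|C|\bigr)\,ds .
\]
Subtracting the same formula for $f_{A-i\mid C+i}(v)$, we get
\[
f_{A\mid C}(v)-f_{A-i\mid C+i}(v)=\int_0^\infty\one\{i\in\spn(T_s)\}\,ds .
\]
For the first part, $C\cup(S\cap\spn(T_s))$ is an independent subset of $\spn(T_s)$. So at most $\rank(T_s)-|C|$ elements of $S$ lie in that span. For the second part, when $A=N\setminus C$ we have $T_s=C\cup\{j\in N:v_j>s\}$, which grows with $C$. Taking expectations proves both.
\end{proof}

\subsection{The Oblivious Version}\label{sec:oblivious}

\begin{proof}[Proof of Theorem~\ref{thm:online}, part 1]
The case $n=1$ is trivial, so let $n\ge2$. Put $\beta=1/(1+H_{n-1})$ and $R(C)=W(N\setminus C\mid C)$. We must earn $\beta R(\emptyset)$.

If some pen has $\E v_i\ge\beta R(\emptyset)$, we wait for it and accept it untested. Otherwise, we proceed as follows. When pen $i$ arrives, let $C_i$ be the set accepted so far. Reject the pen if $C_i+i\notin\feas$, and otherwise offer it at cost
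\[
\lambda_i=\beta\bigl(R(C_i)-R(C_i+i)\bigr)=\beta\,\Delta_i(N\setminus C_i\mid C_i).
\]
Let $C$ be the final accepted set, and let $O$ be the set of offered pens. Each ink level is independent of the history up to its arrival, and the costs of the accepted pens telescope. Therefore the expected residual ink is
\[
\E\Bigl[\sum_{i\in C}\lambda_i+\sum_{i\in O}h_i(\lambda_i)\Bigr]
=\E\Bigl[\beta\bigl(R(\emptyset)-R(C)\bigr)+\sum_{i\in O}h_i(\lambda_i)\Bigr].
\]
It suffices to show that $\sum_{i\in O}h_i(\lambda_i)\ge\beta R(C)$ in every run.

Fix a run, which fixes $C$ and the costs. Let $A=\{i\notin C:C+i\in\feas\}$. Then $A\subseteq O$ and $W(A\mid C)=R(C)$. If $A$ is empty, then $R(C)=0$ and we are done. Otherwise, the second part of Lemma~\ref{lem:kw} gives $\lambda_i\le\beta\Delta_i(N\setminus C\mid C)$ for $i\in A$, and then the first part gives
\[
f_{A\mid C}(\lambda)\le\beta R(C).
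\]
We consider two cases.
\begin{itemize}
\item If $C\ne\emptyset$, then $|A|\le n-1$. By \eqref{eq:harm1},
\[
\sum_{i\in A}h_i(\lambda_i)\ge(1-\beta H_{n-1})R(C)=\beta R(C).
\]
\item If $C=\emptyset$, then $A=N$. By \eqref{eq:harm2} and $\max_i\E v_i<\beta R(\emptyset)$,
\[
\frac{n-1}{n}\sum_{i\in N}h_i(\lambda_i)\ge(1-\beta H_n)R(\emptyset)=\frac{n-1}{n}\,\beta R(\emptyset).
\]
\end{itemize}
This proves the upper bound.

For the lower bound, consider selecting one pen. The first $n-1$ ink levels are exponential with mean $1$. The last is $1/\delta$ with probability $\delta$, and $0$ otherwise. Given that an algorithm accepts one of the first $n-1$ pens, it expects at most $1$ by memorylessness. Given that it reaches the last pen, it expects at most $\E v_n=1$. The benchmark is at least $1+(1-\delta)H_{n-1}$, and we let $\delta\to0$.
\end{proof}

\subsection{The Random-Order and Sequential Versions}\label{sec:random}

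\begin{proof}[Proof of Theorem~\ref{thm:online}, part 2]
The lower bound is Lemma~\ref{lem:lower}. A sequential algorithm can choose a uniformly random order, so it suffices to prove the upper bound for random order.

We show the following by induction on $a=|A|\ge1$. If the feasible set $C$ has been accepted and the pens of $A$ arrive in random order, then some algorithm earns at least $W(A\mid C)/H_a$ from $A$ in expectation. For $a=1$, accept the pen untested if that is feasible. For $a\ge2$, write
\[
W=W(A\mid C),\qquad \Phi=\frac{W}{H_a},\qquad \phi_i=W-W(A-i\mid C).
\]
We will use the identity
\begin{equation}\label{eq:identity}
W-\frac{\Phi}{a}=H_{a-1}\Phi .
\end{equation}

\textbf{Case 1: $\phi_j\le\Phi/a$ for some $j\in A$.}
By \eqref{eq:identity}, $W(A-j\mid C)\ge H_{a-1}\Phi$. Reject pen $j$ whenever it arrives. The other pens arrive in random order, so the algorithm for $A-j$ earns at least $\Phi$ from them.

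\textbf{Case 2: $\phi_i>\Phi/a$ for all $i\in A$.}
Every $\phi_i$ is positive, so every $C+i$ is feasible. Define
\[
\lambda_i=\frac{W(A-i\mid C)-W(A-i\mid C+i)}{H_{a-1}}=\frac{\Delta_i(A\mid C)-\phi_i}{H_{a-1}}\ \ge\ 0 .
\]
If pen $i$ arrives first, offer it at cost $\lambda_i$, and continue on $A-i$ by induction. Accepting it lowers the inductive guarantee by exactly $\lambda_i$. So, given that $i$ is first, we earn at least
\begin{equation}\label{eq:step}
\frac{W-\phi_i}{H_{a-1}}+h_i(\lambda_i).
\end{equation}

For any nonempty $S\subseteq A$ with $C\cup S\in\feas$, Lemma~\ref{lem:kw}, the case assumption and \eqref{eq:identity} give
\[
\lambda(S)\le\frac{W-\phi(S)}{H_{a-1}}\le\frac{W-\Phi/a}{H_{a-1}}=\Phi .
\]
Thus $f_{A\mid C}(\lambda)\le\Phi$. Let $\sigma=\sum_{i\in A}\phi_i$, and note that $\sigma>\Phi$. Lemma~\ref{lem:marginal} gives $\sum_{i\in A}h_i(\lambda_i)\ge\sigma-\Phi$. Averaging \eqref{eq:step} over $i$ and using \eqref{eq:identity} again, we earn at least
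\[
\frac{W-\sigma/a}{H_{a-1}}+\frac{\sigma-\Phi}{a}
=\Phi+\frac{\sigma-\Phi}{a}\Bigl(1-\frac1{H_{a-1}}\Bigr)\ \ge\ \Phi .
\]
This completes the induction. Taking $A=N$ and $C=\emptyset$ proves the theorem.
\end{proof}

When one pen is to be selected and the ink levels are IID, relabeling the pens at random makes any fixed order equivalent to a random one. This removes the additive $1$ from the IID bound of \citet{GH25}.

\begin{corollary}
For selecting one of $n$ IID pens online, the optimal worst-case omniscient approximation is exactly $H_n$.
\end{corollary}

\section{Conclusion}

In the worst case, pen testing under an arbitrary constraint and with no prior is exactly as hard as choosing one of $n$ exponential pens. For matroids with known independent distributions, deciding online costs nothing further in random order, and an additive $1-\frac1n$ in adversarial order. We close with three matters that our results do not settle.

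\textbf{Other Benchmarks and Parameters:} We improve only the omniscient approximation. Against the optimal sealed-bid consumer surplus, the guarantee $\gamma(n)$ of \citet{GH25} remains the relevant one. In terms of the number $m$ of maximal feasible sets, Theorem~\ref{thm:refined} gives $1+\ln m$. This is within $0.43$ of the sealed-bid bound $H_m$ of \citet{Ezra26}, and we do not know whether ascending prices attain $H_m$.

\textbf{Computation:} Our guarantees are information-theoretic. The offline algorithm solves up to $n$ concave maximization problems over $K$, and the online algorithms evaluate the expectations $W(A\mid C)$ exactly. We have not studied their running times.

\textbf{Online Access to Distributions:} The offline algorithm needs no distributional information, but the online ones use the full distributions. \citet{QV23} show that one sample per pen suffices for an $O(\log n)$-approximation when selecting one pen. We leave open the optimal constant in that model.

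\end{document}
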